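# A short proof of the Drappeau–Hanna theorem on digits of primes in number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drappeau and Hanna proved that a function with the carry and Fourier properties of Mauduit and Rivat has cancellation over the primes of a principal ring of integers. We give a short proof, with a weaker hypothesis and a stronger bound. The main point is a change of variables in $\mathcal O/q^{2\ell}$ that turns the type II correlation into an additive convolution.

## 1. Introduction

### Setting

Let $K$ be a number field of degree $d$ whose ring of integers $\mathcal O$ is principal. Write $N$ for the absolute norm and $e(t)=e^{2\pi it}$.

Let $(q,\mathcal D)$ be a number system with the finiteness property. This means that all conjugates of $q\in\mathcal O$ have modulus $>1$, that $\mathcal D\ni0$ is a complete set of residues modulo $q$, and that every $x\in\mathcal O$ has a finite expansion $x=\sum_{i\ge0}x_iq^i$ with $x_i\in\mathcal D$. The expansion is then unique. Put
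$$Q=N(q),\qquad \mathcal N_k=\Big\{\sum_{0\le i<k}x_iq^i:\ x_i\in\mathcal D\Big\}.$$
The set $\mathcal N_k$ is a complete set of residues modulo $q^k$.

Let $f:\mathcal O\to\mathbb C$ have modulus $1$, and let $f_k$ be the $q^k$-periodic function that agrees with $f$ on $\mathcal N_k$. These are the conventions of [MR2]. They are left implicit in [DH], whose proofs use $f\bar f=1$. The two hypotheses on $f$ are as follows.

**(C) Carry property.** There is $\eta_1>0$ such that, for all integers $\kappa\ge0$ and $0\le\rho\le\ell$, all but $O(Q^{\ell-\eta_1\rho})$ elements $v\in\mathcal N_\ell$ satisfy
$$f(x+h)\overline{f(x)}=f_{\kappa+\rho}(x+h)\overline{f_{\kappa+\rho}(x)}\qquad\text{for all }x\in q^\kappa v+\mathcal N_\kappa,\ h\in\mathcal N_\kappa .$$

**(F) Fourier property.** There are $c>0$ and a non-decreasing function $\gamma\ge0$ such that
$$\sum_{v\in\mathcal N_\ell}f(q^\kappa v)\,e(\operatorname{Tr}(tv))\ll Q^{\ell-\gamma(\ell)}\qquad(0\le\kappa\le c\ell,\ t\in K).$$

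For real $y$ we set $\gamma(y)=\gamma(\lfloor y\rfloor)$. We write $\eta_2\in(0,1]$ for a carry constant of $(q,\mathcal D)$; see Lemma 2.

### Previous results

Mauduit and Rivat treated the sum of digits of rational primes [MR1], and then all functions on $\mathbb N$ with the carry and Fourier properties [MR2]. Müllner [Mü] adapted the latter method to automatic sequences. The sum of digits of Gaussian primes was treated by Drmota, Rivat and Stoll [DRS] and by Morgenbesser [Mo].

The general result is the main theorem of Drappeau and Hanna [DH, Theorem 3]. Let $\Theta$ and $\theta$ be the largest and smallest values of $d\log|q'|/\log Q$ over the conjugates $q'$ of $q$. If (C) and (F) hold with $c\ge20\Theta/\theta$, then
$$\sum_{\substack{p\in\mathcal N_\lambda\\ p\text{ prime}}}f(p)\ll\lambda^{O(1)}Q^{\lambda-\delta'\gamma(\lambda\theta/(100\Theta))},\qquad \delta'\asymp\delta_0:=\frac{\eta_1\eta_2}{d}\min(\eta_1\eta_2,\theta).\tag{DH}$$
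Their proof follows [MR2]. It is the only proof of (DH) that I know, though I have not been able to search the recent literature.

### What is new

**Theorem.** *Suppose that $f$ satisfies (C) with $\eta_1\le1$ and (F) with $c\ge1$. Then for all integers $\lambda\ge1$,*
$$\sum_{\substack{p\in\mathcal N_\lambda\\ p\text{ prime}}}f(p)\ll\lambda^2Q^{\lambda-\delta\gamma(\lambda/8)},\qquad\delta=\min\Big(\frac{\eta_1^2}{22},\,5\eta_2\Big).$$

This contains (DH), because $\theta\le\Theta$ and $\delta\ge\delta_0/22$. The normalisation $\eta_1\le1$ loses nothing, since (DH) is trivial when $\eta_1>1$ (Section 7). In Section 6 we also deduce the Thue–Morse and Rudin–Shapiro theorems of [DH].

The main contribution is the proof, which differs from that of [DH] as follows.

* **Type II sums.** In [DH] these need two van der Corput steps, extraction of middle digits, Fourier analysis of a fractal tile, lattice gcd sums and three frequency ranges. We use one shift and one elementary inequality, Lemma 3.
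* **Type I sums.** The same shift and Parseval's identity replace the number field large sieve.
* **The cutoff $p\in\mathcal N_\lambda$.** The shift absorbs it, so no smoothing or partition of unity is needed.

The only non-elementary input to the Theorem is Dirichlet's unit theorem. No result of [DH] or [MR2] is used.

Several ideas are borrowed. Truncating $f$ after a shift, and the factorisation in Lemma 4, are due to Mauduit and Rivat. Balancing generators by units is as in [DH]. The sieve is the classical one of Vinogradov and Buchstab (see [H]), a variant of which appears in [DH]. Linearising along an ideal of square zero is familiar from the work of Salié and Postnikov on prime-power moduli. Its use in Lemma 3 is new as far as I know, even for $K=\mathbb Q$.

### Conventions

Implied constants may depend on $K,q,\mathcal D,\eta_1,\eta_2$ and the constants in (C) and (F). The symbol $\mathbb E$ denotes an average, and all characters are additive. On a finite abelian group we write $G=\sum_\chi\widehat G(\chi)\chi$, so that $\sum_\chi|\widehat G(\chi)|^2=\mathbb E|G|^2$.

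Every character of $\mathcal O/q^\ell$ has the form $e(\operatorname{Tr}(tv))$ with $t\in K$. Thus (F) gives $\widehat{f_\ell}\ll Q^{-\gamma(\ell)}$, and Parseval's identity yields
$$\gamma(\ell)\le\ell/2+O(1).\tag{1}$$

## 2. Sizes and carries

Let $\|x\|$ be the largest modulus of a conjugate of $x$. By Dirichlet's unit theorem, an element of $K$ of norm $\asymp1$ has a unit multiple whose conjugates all have modulus $\asymp1$. Hence each ideal $\mathfrak m$ with $Q^j\le N\mathfrak m<Q^{j+1}$ has a generator $m$ with
$$\|m/q^j\|\ll1,\qquad\|q^j/m\|\ll1.$$
Fix one such generator for each of these ideals, and let $\mathcal M_j$ be the resulting set.

**Lemma 1.** *There is an integer $a\ge1$ such that the following hold for all $i,j\ge0$ and $m\in\mathcal M_j$.*

*(a) We have $\mathcal N_i\pm\mathcal N_i\subset\mathcal N_{i+a}$, $m\in\mathcal N_{j+a}$ and $m\mathcal N_i\subset\mathcal N_{i+j+a}$. If $n\in\mathcal O$ and $mn\in\mathcal N_{i+j}$, then $n\in\mathcal N_{i+a}$.*

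*(b) If $j\le i$, each translate of $\mathcal N_i$ contains $O(Q^{i-j})$ multiples of $m$.*

*(c) We have $N(x)\ll Q^i$ on $\mathcal N_i$. Each nonzero ideal has $O((i+1)^{d-1})$ generators in $\mathcal N_i$.*

*Proof.* Summing a geometric series gives $\|x/q^i\|\ll1$ for $x\in\mathcal N_i$. Conversely,
$$x\in\mathcal O,\quad\|x/q^i\|\ll1\quad\Longrightarrow\quad x\in\mathcal N_{i+O(1)}.\tag{2}$$
Indeed, write $x=u+q^iv$ with $u\in\mathcal N_i$ and $v\in\mathcal O$. Then $\|v\|\ll1$, so $v$ lies in a fixed finite set and has $O(1)$ digits. Since $\|\cdot\|$ is subadditive and submultiplicative, (a) follows.

In (b), the difference of two such multiples lies in $\mathcal N_{i+a}$, hence in $m\mathcal N_{i-j+2a}$.

The norm bound in (c) follows from $\|x/q^i\|\ll1$. A nonzero $x\in\mathcal N_i$ also has $N(x)\ge1$, so all its conjugates $x'$ satisfy $\log|x'|=O(i+1)$. The same then holds for the ratio of two generators in $\mathcal N_i$ of one ideal. By the unit theorem, there are $O((i+1)^{d-1})$ such units. ∎

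In particular $|\mathcal M_j|\ll Q^j$, so there are $O(y)$ nonzero ideals of norm at most $y$.

Call $v\in\mathcal O$ *$s$-unstable* if adding some element of $\mathcal N_a$ to $v$ changes a digit of index $\ge s$.

**Lemma 2.** *There is $\eta_2\in(0,1]$ such that, for $0\le s\le\ell$, only $O(Q^{\ell-\eta_2s})$ elements of $\mathcal N_\ell$ are $s$-unstable.*

*Proof.* Suppose the digits of $v$ of indices $i,\dots,i+a-1$ vanish, where $a\le i\le s-a$. Then $v=u+q^{i+a}v'$ with $u\in\mathcal N_i$, and $u+\mathcal N_a\subset\mathcal N_{i+a}$. So $v$ is not $s$-unstable. Taking $i=a,2a,\dots$ shows that the proportion of unstable elements is at most $(1-Q^{-a})^{s/a-2}$. ∎

The Theorem holds for every $\eta_2$ admissible in Lemma 2, and this includes every carry constant in the sense of [DH]. Indeed, their definition requires the bound $O(Q^{\ell-\eta_2\rho})$ when $\mathcal N_a$ is replaced by $\mathcal N_{s-\rho}$, for $0\le\rho\le s$. Take $\rho=s-a$, the case $s<a$ being trivial.

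We shall use Lemma 2 through the inclusion
$$q^\kappa v+\mathcal N_\kappa+\mathcal N_\kappa\subset\mathcal N_\kappa+q^\kappa(v+\mathcal N_a).\tag{3}$$
Unless $v$ is $s$-unstable, all elements of this set have the same digits from index $\kappa+s$ on.

## 3. The key inequality

In this section $\ell\ge1$, $A=\mathcal O/q^{2\ell}$ and $I=q^\ell A$. Thus $I^2=0$, and $I\cong\mathcal O/q^\ell$ as an $\mathcal O$-module.

**Lemma 3.** *Let $G:A\to\mathbb C$ satisfy $|G|\le1$ and*
$$\big|\mathbb E_{y\in I}\,G(x+y)\psi(y)\big|\le\varepsilon\qquad\text{for all }x\in A\text{ and all characters }\psi\text{ of }I.\tag{4}$$
*Then for every character $\chi$ of $A$ and every nonzero $h\in q\mathcal O$,*
$$\mathbb E_{n\in A^\times}\Big|\mathbb E_{m\in A^\times}\,\chi(m)\,G(m(n+h))\,\overline{G(mn)}\Big|\le\varepsilon N(h)^{1/2}.$$

*Proof.* For suitable $\zeta(n)$ of modulus $1$, the left side equals
$$\mathbb E_{m,n\in A^\times}\,\zeta(n)\chi(m)\,G(m(n+h))\,\overline{G(mn)}.$$
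For $y,z\in I$, the substitution
$$m\mapsto m(1+y-z),\qquad n\mapsto n(1+z)$$
permutes $A^\times\times A^\times$. Put $x=m(n+h)$, which is a unit because $h$ is nilpotent in $A$. Since $I^2=0$, the substitution sends
$$mn\mapsto mn(1+y),\qquad x\mapsto x+xy-mhz.$$
Make this substitution and average over $y,z\in I$. It then suffices to bound, for each fixed pair $m,n$, the quantity
$$T=\mathbb E_{y,z\in I}\,B_1(y)B_2(z)\,G(x+xy-mhz),$$
where
$$B_1(y)=\chi(m+my)\,\overline{G(mn(1+y))},\qquad B_2(z)=\chi(-mz)\,\zeta(n(1+z)).$$
Expand $G(x+\cdot)$ in characters of $I$. By (4),
$$|T|\le\varepsilon\sum_\psi\big|\mathbb E_yB_1(y)\psi(xy)\big|\,\big|\mathbb E_zB_2(z)\psi(-mhz)\big|.$$
For $s\in A$, the endomorphism $\psi\mapsto\psi(s\,\cdot)$ of the character group of $I$ has kernel of size $|I/sI|$. For $s=x$ this size is $1$. For $s=-mh$ it is $|\mathcal O/(q^\ell,h)|\le N(h)$. Since $|B_1|,|B_2|\le1$, Cauchy–Schwarz and Parseval give $|T|\le\varepsilon N(h)^{1/2}$. ∎

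**Lemma 4.** *The function $G=f_{2\ell}$ satisfies (4) with $\varepsilon\ll Q^{-\eta_1\gamma(\ell)/2}$.*

*Proof.* The left side of (4) depends on $x$ only modulo $I$. So we must bound $\mathbb E_{v\in\mathcal N_\ell}f(u+q^\ell v)\psi(v)$, where $u\in\mathcal N_\ell$ and $\psi$ is a character of $\mathcal O/q^\ell$.

Put $\tau=\min(\ell,\lfloor\gamma(\ell)\rfloor)$, which equals $\gamma(\ell)+O(1)$ by (1). By (C), outside a proportion $O(Q^{-\eta_1\tau})$ of the $v$ we have
$$f(u+q^\ell v)=f(q^\ell v)P(v),\qquad P(v)=f_{\ell+\tau}(u+q^\ell v)\overline{f_{\ell+\tau}(q^\ell v)}.$$
The function $P$ has modulus $1$ and is $q^\tau$-periodic, so $\sum|\widehat P|\le Q^{\tau/2}$. Expanding $P$ in characters and applying (F) with $\kappa=\ell$ bounds the average by
$$\ll Q^{\tau/2-\gamma(\ell)}+Q^{-\eta_1\tau}\ll Q^{-\eta_1\gamma(\ell)/2}.\qquad∎$$

## 4. Type I and type II sums

By (1), the Theorem is trivial for bounded $\lambda$, so assume that $\lambda$ is large. By Lemma 1(c), we can fix an integer $L$ with
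$$\lambda/4\le L\le\lambda/4+O(1),\qquad N(x)<Q^{4L}\ \text{ for all }x\in\mathcal N_\lambda.$$
Put
$$F=f\,\mathbf 1_{\mathcal N_\lambda},\qquad g=\gamma(\lambda/8),\qquad\rho=\lfloor\eta_1g/11\rfloor,\qquad E=Q^{-\eta_1\rho/2}+Q^{-\eta_2\lambda/3}.$$
By (1) we have $g\le\lambda/16+O(1)$, and therefore
$$E\ll Q^{-\delta g}.\tag{5}$$

Let $\mathcal M_j^*$ be the set of elements of $\mathcal M_j$ coprime to $q$. For a function $\beta$ with $|\beta|\le1$, supported on the elements of $\mathcal O$ coprime to $q$, define
$$S_j(\beta)=Q^{-\lambda}\sum_{m\in\mathcal M_j^*}\Big|\sum_{n\in\mathcal O}\beta(n)F(mn)\Big|.$$

**Proposition 5.**

*(I) If $0\le j<L$ and $\beta$ is $q$-periodic, then $S_j(\beta)\ll\lambda E$.*

*(II) If $L\le j<2L$, then $S_j(\beta)\ll E$.*

### The shift, common to both cases

Let $\sigma=2L-j$ in case (I) and $\sigma=\rho$ in case (II). Put
$$R=q\mathcal N_\sigma,\qquad\kappa=j+\sigma+2a,\qquad\nu=\lambda-j+a.$$
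By Lemma 1(a), $mR\subset\mathcal N_\kappa$ for all $m\in\mathcal M_j$. Let $k$ be the even element of $\{\kappa+\rho,\kappa+\rho+1\}$, and let $A=\mathcal O/q^k$. In both cases
$$\lambda/4\le k\le2L+2\rho+O(1)\le2\lambda/3.$$
We claim that
$$S_j(\beta)\ll E+V^{1/2},\qquad V:=Q^{-\lambda}\sum_{m\in\mathcal M_j^*}\sum_{n\in\mathcal N_\nu}\big|\mathbb E_{r\in R}\,\beta(n+r)f_k(m(n+r))\big|^2.\tag{6}$$

The blocks $q^\kappa v+\mathcal N_\kappa$, for $v\in\mathcal O$, partition $\mathcal O$. Put $s=\lambda-\kappa\ge\lambda/3$. Call a block *bad* if either of the following holds:

* $v\in\mathcal N_s$ is an exception in (C) for the truncation $f_k$;
* $\mathbf 1_{\mathcal N_\lambda}$ is not constant on $q^\kappa v+\mathcal N_\kappa+\mathcal N_\kappa$.

In the second case, (3) shows that $v$ is $s$-unstable and lies in $\mathcal N_s-\mathcal N_a\subset\mathcal N_{s+a}$. By (C) and Lemma 2, there are therefore $O(Q^sE)$ bad blocks. For $x$ outside the bad blocks and $h\in\mathcal N_\kappa$, we have
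$$F(x+h)=F(x)\overline{f_k(x)}\,f_k(x+h).\tag{7}$$
This is (C) if $x\in\mathcal N_\lambda$, and otherwise both sides vanish.

Now write
$$\sum_{n\in\mathcal O}\beta(n)F(mn)=\sum_{n\in\mathcal O}\mathbb E_{r\in R}\,\beta(n+r)F(mn+mr).$$
By Lemma 1(b), the number of pairs $(m,n)$ with $mn$ in a bad block is
$$\ll Q^j\cdot Q^{\kappa-j}\cdot Q^sE=Q^\lambda E.$$
For the other pairs, apply (7) with $x=mn$ and $h=mr$. The factor $F(mn)\overline{f_k(mn)}$ is independent of $r$ and has modulus at most $1$. By Lemma 1(a), it vanishes unless $n\in\mathcal N_\nu$. Since $|\mathcal M_j^*||\mathcal N_\nu|\ll Q^\lambda$, Cauchy–Schwarz gives (6).

### Proof of (II)

Here $k=j+2\rho+O(1)$. We complete the sum over $m$ using the weight
$$w(x)=Q^{-j}\,\#\{(y,z)\in\mathcal N_{j+2a}\times\mathcal N_j:\ y-z\equiv x\bmod q^k\}\qquad(x\in A).$$
We have $w\ge0$ and $\sum_xw(x)=Q^{j+2a}$. Also $w\ge1$ on $\mathcal M_j$, by Lemma 1(a). The sets $\mathcal M_j$, $\mathcal N_j$ and $\mathcal N_{j+2a}$ lie in $\mathcal N_k$, so they inject into $A$. Since $w$ is a convolution, Cauchy–Schwarz and Parseval give
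$$\sum_\chi|\widehat w(\chi)|\le Q^{-j}\,|\mathcal N_{j+2a}|^{1/2}|\mathcal N_j|^{1/2}=Q^a.$$

In $V$, majorise the sum over $\mathcal M_j^*$ by the sum over $A^\times$ with weight $w$. Expand the square as an average over $r,r'\in R$. The terms with $r=r'$ contribute $O(1/|R|)=O(Q^{-\rho})$.

If $r\ne r'$, then $h=r-r'$ is a nonzero multiple of $q$ with $N(h)\ll Q^\rho$, by Lemma 1. As $n$ runs over $\mathcal N_\nu$, the element $n+r'$ meets each class of $A$ at most $1+Q^{\nu-k}$ times. Moreover $\beta(n+r')=0$ unless that class is a unit. Hence, with the maximum taken over these $h$,
$$V\ll Q^{-\rho}+Q^{-\lambda}(1+Q^{\nu-k})\max_h\sum_{n\in A^\times}\Big|\sum_{m\in A^\times}w(m)f_k(m(n+h))\overline{f_k(mn)}\Big|.$$
Expand $w$ in characters, and apply Lemmas 3 and 4 with $\ell=k/2\ge\lambda/8$. The maximum is then $\ll Q^{2k+\rho/2-\eta_1g/2}$. Since $2j\le\lambda+O(1)$, we also have
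$$Q^{-\lambda}(1+Q^{\nu-k})Q^{2k}=Q^{2k-\lambda}+Q^{k-j+a}\ll Q^{4\rho}.$$
As $11\rho\le\eta_1g$, it follows that
$$V\ll Q^{-\rho}+Q^{9\rho/2-\eta_1g/2}\ll Q^{-\rho}.$$
With (6), this proves (II). ∎

### Proof of (I)

Let $\Gamma(h)=\mathbb E_{x\in A}f_k(x+h)\overline{f_k(x)}$. By Parseval and (F),
$$\sum_{h\in A}|\Gamma(h)|^2=Q^k\sum_\chi|\widehat{f_k}(\chi)|^4\ll Q^{k-2g}.\tag{8}$$
In this case $\beta(n+r)=\beta(n)$ for $r\in R$, so $\beta$ can be dropped from $V$. Also $\nu\ge k$ and $m$ is coprime to $q$, so $mn$ covers $A$ uniformly as $n$ runs over $\mathcal N_\nu$. Therefore
$$V\ll Q^{-j}\sum_{m\in\mathcal M_j^*}\mathbb E_{r,r'\in R}\,\Gamma(mr-mr')\ll Q^{-\kappa}\sum_{h\in\mathcal N_{\kappa+a}}D(h)|\Gamma(h)|,$$
where $D(h)=\#\{m\in\mathcal M_j:m\mid h\}$. The last step uses the fact that $m$, $h$ and $r$ determine $r'$.

The least common multiple of two elements of $\mathcal M_j$ has norm less than $Q^{2L}\le Q^\kappa$. So Lemma 1(b) gives
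$$\sum_{h\in\mathcal N_{\kappa+a}}D(h)^2\ll Q^{\kappa-2j}\sum_{m,m'\in\mathcal M_j}N(\gcd(m,m'))\ll Q^{\kappa-2j}\sum_{N\mathfrak d<Q^{j+1}}N\mathfrak d\,\Big(\frac{Q^j}{N\mathfrak d}\Big)^2\ll\lambda Q^\kappa.$$
The set $\mathcal N_{\kappa+a}$ meets each class of $A$ at most $Q^a$ times. Hence Cauchy–Schwarz and (8) give
$$V\ll\lambda^{1/2}Q^{(k-\kappa)/2-g}\ll\lambda^{1/2}Q^{\rho/2-g}\le\lambda^{1/2}Q^{-\rho}.$$
With (6), this proves (I). ∎

## 5. Proof of the Theorem

Put $U=Q^L$. List the prime ideals of norm $<U^2$ not dividing $q$ as $\mathfrak p_1,\dots,\mathfrak p_J$, in order of non-decreasing norm, and let $\mathfrak P$ be their product. For a nonzero element or ideal $x$, let $\iota(x)$ be the least $i$ with $\mathfrak p_i\mid x$. Set $\iota(x)=J+1$ if there is no such $i$. Define
$$\Sigma=\sum_{\substack{x\text{ coprime to }q\\ \iota(x)=J+1}}F(x).$$

Elements of $\mathcal N_\lambda$ have norm $<U^4$. So an element of $\mathcal N_\lambda$ of norm $\ge U^2$ occurs in $\Sigma$ exactly when it is prime. Counting the elements of smaller norm by Lemma 1(c), we get
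$$\sum_{\substack{p\in\mathcal N_\lambda\\ p\text{ prime}}}f(p)=\Sigma+O(\lambda^{d-1}U^2)=\Sigma+O(Q^\lambda E).\tag{9}$$

Let $\mathcal B$ be the set of $\mathfrak m\mid\mathfrak P$ with
$$N\mathfrak m\ge U>N(\mathfrak m/\mathfrak p_{\iota(\mathfrak m)}).$$
Every $\mathfrak m\in\mathcal B$ has norm $<U^2$. This is clear if $\mathfrak m$ is prime, and otherwise $N\mathfrak p_{\iota(\mathfrak m)}\le N(\mathfrak m/\mathfrak p_{\iota(\mathfrak m)})<U$.

The divisors $\mathfrak d$ of $\mathfrak P$ with $N\mathfrak d\ge U$ are exactly the products
$$\mathfrak d=\mathfrak m\mathfrak e,\qquad\mathfrak m\in\mathcal B,\quad\mathfrak e\mid\mathfrak p_1\cdots\mathfrak p_{\iota(\mathfrak m)-1},$$
and this factorisation is unique. To find $\mathfrak m$, multiply the prime factors of $\mathfrak d$ in decreasing order of index until the norm first reaches $U$.

Insert this factorisation into the Möbius identity $\mathbf 1_{\iota(x)=J+1}=\sum_{\mathfrak d\mid\mathfrak P,\ \mathfrak d\mid x}\mu(\mathfrak d)$, and sum over $\mathfrak e$. Writing $m$ for the fixed generator of $\mathfrak m$, we obtain
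$$\mathbf 1_{\iota(x)=J+1}=\sum_{\substack{\mathfrak m\mid\mathfrak P,\ \mathfrak m\mid x\\N\mathfrak m<U}}\mu(\mathfrak m)+\sum_{\substack{\mathfrak m\in\mathcal B\\\mathfrak m\mid x}}\mu(\mathfrak m)\,\mathbf 1_{\iota(x/m)\ge\iota(m)}.$$
Write $x=mn$. The variables in the last indicator separate by the identity
$$\mathbf 1_{\iota(n)\ge\iota(m)}=\int_0^1\Delta(t)\,e(t\iota(n))\,e(-t\iota(m))\,dt,\qquad\Delta(t)=\sum_{i=0}^Je(-it).$$
The usual bound for a geometric sum gives $\int_0^1|\Delta|\ll\log(J+2)\ll\lambda$.

Let $\beta_t(n)=e(t\iota(n))$ for $n$ coprime to $q$, and $\beta_t(n)=0$ otherwise. Then $\beta_0$ is $q$-periodic, and Proposition 5 gives
$$Q^{-\lambda}|\Sigma|\le\sum_{0\le j<L}S_j(\beta_0)+\int_0^1|\Delta(t)|\sum_{L\le j<2L}S_j(\beta_t)\,dt\ll\lambda^2E.$$
Together with (9) and (5), this proves the Theorem. ∎

## 6. The Thue–Morse and Rudin–Shapiro sequences

For $x=\sum x_iq^i$, let $s(x)=\sum_ix_i$ and $r(x)=\#\{i:x_ix_{i+1}\ne0\}$. The following are Theorems 1 and 2 of [DH].

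**Corollary.** *Let $p$ run over the primes in $\mathcal N_\lambda$, and let $\lambda\to\infty$.*

*(a) For a $\mathbb Q$-linear form $\phi:K\to\mathbb R$, the values $\phi(s(p))$ become equidistributed modulo $1$ if and only if $\phi(b)\notin\mathbb Q$ for some $b\in\mathcal D$.*

*(b) If $|\mathcal D|=2$ and $\alpha$ is irrational, the values $\alpha r(p)$ become equidistributed modulo $1$.*

*Proof.* If $\phi(\mathcal D)\subset\mathbb Q$, then $\phi\circ s$ takes finitely many values modulo $1$. This proves necessity in (a).

By Lemma 1(a), every prime ideal of norm at most $Q^{\lambda-a}$ has a generator in $\mathcal N_\lambda$. Landau's prime ideal theorem states that there are $\sim y/\log y$ prime ideals of norm at most $y$. Hence $\mathcal N_\lambda$ contains $\gg Q^\lambda/\lambda$ primes.

Fix an integer $h\ne0$, and let $f=e(h\phi\circ s)$ or $f=e(h\alpha r)$. By Weyl's criterion and the Theorem, it suffices to verify (C), and (F) with $\gamma(\ell)$ a positive multiple of $\ell$.

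In both cases $f\overline{f_k}$ depends only on the digits of index $\ge k-1$. By (3), for $\rho\ge1$ the identity in (C) holds unless $v$ is $(\rho-1)$-unstable. So (C) holds with $\eta_1=\eta_2$.

Also $f(q^\kappa v)=f(v)$, so it is enough to check (F) for $\kappa=0$. Write $\psi(v)=e(\operatorname{Tr}(tv))$.

*Case (a).* We use the minimal polynomial $P=\sum_uc_uX^u\in\mathbb Z[X]$ of $q$, as in [DH]. We have
$$\mathbb E_{v\in\mathcal N_\ell}f(v)\psi(v)=\prod_{i<\ell}\mathbb E_{b\in\mathcal D}\,e(h\phi(b))\psi(q^ib).$$
Fix a digit $b$ with $\phi(b)\notin\mathbb Q$, and put $z_i=e(h\phi(b))\psi(q^ib)$. Since $P(q)=0$ and $P(1)\ne0$,
$$\sum_u|c_u|\,|z_{i+u}-1|\ge\Big|\prod_uz_{i+u}^{c_u}-1\Big|=\big|e(hP(1)\phi(b))-1\big|>0.$$
So among any $d+1$ consecutive indices there is one for which $z_i$ is bounded away from $1$, uniformly in $t$. The corresponding factor has modulus at most $(Q-2+|1+z_i|)/Q$, which is at most a constant less than $1$. The product therefore decays exponentially in $\ell$.

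*Case (b).* We use transfer matrices (compare [AL]). Write $\mathcal D=\{0,b\}$ and $\omega=e(h\alpha)\ne1$. For $\ell\ge1$,
$$\sum_{v\in\mathcal N_\ell}f(v)\psi(v)=\begin{pmatrix}1&1\end{pmatrix}Z_0MZ_1\cdots MZ_{\ell-1}\begin{pmatrix}1\\1\end{pmatrix},$$
where
$$M=\begin{pmatrix}1&1\\1&\omega\end{pmatrix},\qquad Z_i=\begin{pmatrix}1&0\\0&\psi(q^ib)\end{pmatrix}.$$
The $Z_i$ are unitary, and $M$ has operator norm $(2+|1+\omega|)^{1/2}<2=Q$. This gives the required exponential saving. ∎

## 7. The degenerate case $\eta_1>1$

We check that (DH) is trivial if (C) holds with $\eta_1>1$.

Fix $\kappa$ such that $\mathcal N_\kappa$ contains a $\mathbb Z$-basis of $\mathcal O$ and its negative. Any $x\in\mathcal N_{k+1}$ is joined to $0$ by a lattice path with steps in $\mathcal N_\kappa$ that stays within $O(1)$ of the segment $[0,x]$. By (2), this path lies in $\mathcal N_{k+B}$ for a constant $B$.

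Apply (C) with $\rho=k-\kappa$ and $\ell=\rho+B$. The number of exceptions is $O(Q^{(1-\eta_1)\rho})$, so there are none once $k\ge k_0$, for some constant $k_0$. Then $f\overline{f_k}$ is constant along each of these paths, and it equals $1$ at $0$. Thus $f_{k+1}=f_k$ for all $k\ge k_0$, and $f$ is $q^{k_0}$-periodic.

By Parseval, $f$ has a Fourier coefficient of modulus at least $Q^{-k_0/2}$. So (F) forces $\gamma\ll1$, and (DH) follows from the trivial bound $Q^\lambda$.
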